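\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\title{Learning High-Dimensional Gaussians with Concentrated Privacy:\\ Optimal Sample Complexity in Polynomial Time}
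\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the number of samples needed to learn a multivariate Gaussian under concentrated differential privacy. Suppose the dimension is $d\ge2$, the mean has norm at most $R$, and the covariance has eigenvalues in $[1,\kappa]$. Reaching total variation distance $\alpha$ with probability $1-\beta$ under $\frac{\eps^2}{2}$-zCDP takes
\[
\Theta\left(\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2+\sqrt{\log(1/\beta)}}{\alpha\eps}+\frac{\sqrt{d^2\log\kappa+d\log R}}{\eps}\right)
\]
samples. Our algorithm runs in time polynomial in the input size, $\log\kappa$, $\log R$ and $1/\beta$. Compared with the theorem of Kamath, Li, Singhal and Ullman, the cost of the condition number drops by a factor of $\sqrt d$ and all hidden logarithms disappear. The main tool is an exponential mechanism with a quadratic penalty, which pays linearly for the local dimension of a problem but only for the square root of its global entropy.
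\end{abstract}

\section{Introduction}

Without privacy, the sample complexity of learning a Gaussian in $\R^d$ to total variation distance $\alpha$ is $\Theta(d^2/\alpha^2)$, whatever the location and shape of the Gaussian. A differentially private learner~\cite{DMNS06} has two further expenses. It must add noise to its estimate. Under pure or concentrated privacy it must also pay for the \emph{range} of the parameters, since it has to find the right scale and orientation before it can calibrate the noise.

Kamath, Li, Singhal and Ullman~\cite{KLSU19} showed that both expenses can be modest. Let
\[
\cG(d,R,\kappa)=\{\cN(\mu,\Sigma):\ \|\mu\|_2\le R,\ \id\preceq\Sigma\preceq\kappa\id\}.
\]
Their main theorem is a polynomial time learner for this class that satisfies $\frac{\eps^2}{2}$-zero-concentrated differential privacy (zCDP) and uses
\begin{equation}\label{eq:klsu}
\tilde O\left(\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\eps}+\frac{d^{3/2}\sqrt{\log\kappa}+\sqrt{d\log R}}{\eps}\right)
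\end{equation}
samples. Most later progress concerns other notions of privacy. In particular, Hopkins, Kamath, Majid and Narayanan~\cite{HKMN23} gave a polynomial time pure $\eps$-DP learner, which is therefore also $\frac{\eps^2}{2}$-zCDP, using
\begin{equation}\label{eq:hkmn}
\tilde O\left(\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\eps}+\frac{d^2\log\kappa+d\log R}{\eps}\right)
\end{equation}
samples. To our knowledge, no better dependence on the range was known under zCDP, even for inefficient algorithms. Packing arguments show only that $d\sqrt{\log\kappa}/\eps$ samples are necessary. In this paper we close this gap, and we close the logarithmic gaps in the other terms as well.

\subsection{Our Results}

\subsubsection{Privately Learning Gaussians}
An \emph{$(\alpha,\beta)$-learner} for $\cG(d,R,\kappa)$ takes i.i.d.\ samples from any member of the class and, with probability at least $1-\beta$, returns a distribution within total variation distance $\alpha$ of it. Privacy is required on all inputs, Gaussian or not.

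\begin{theorem}[Gaussian Estimation]\label{thm:main}
Let $d\ge2$, $\kappa\ge2$, $R\ge1$, $\eps>0$, $0<\beta\le1/3$ and $0<\alpha\le\alpha_0$, where $\alpha_0$ is an absolute constant. Put
\[
n^*=\frac{d^2+\log(1/\beta)}{\alpha^2}+\frac{d^2+\sqrt{\log(1/\beta)}}{\alpha\eps}+\frac{\sqrt{d^2\log\kappa+d\log R}}{\eps}.
\]
There is an $\frac{\eps^2}{2}$-zCDP $(\alpha,\beta)$-learner for $\cG(d,R,\kappa)$ that takes $O(n^*)$ samples and outputs a Gaussian. Its running time is polynomial in the input size, $\log\kappa$, $\log R$ and $\min\{1/\beta,e^{d^2}\}$.
\end{theorem}

The $O(\cdot)$ hides only an absolute constant. Privacy is thus free, up to a constant, whenever $\eps\ge\alpha$, $\log\kappa\le d^2$ and $\log R\le d^3$. For instance, take $\alpha,\beta,\eps,R$ constant and $\log\kappa=d^2$. Then $O(d^2)$ samples suffice, whereas \eqref{eq:klsu} and \eqref{eq:hkmn} give about $d^{5/2}$ and $d^4$. For moderate condition numbers, say $\log\kappa\le d$, and constant $\beta$, the gain over \eqref{eq:klsu} is the removal of the logarithms.

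The running time can be made polynomial in $\log(1/\beta)$ if the term $\sqrt{\log(1/\beta)}$ in $n^*$ is multiplied by $d$. This is still optimal when $\beta\ge e^{-d^2}$ or $\eps\ge\alpha$. Remark~\ref{rem:barrier} explains why we do not expect such a running time together with the optimal bound for all parameters. Remark~\ref{rem:one} covers $d=1$.

As in~\cite{KLSU19}, the first step of the learner makes the Gaussian nearly spherical.

\begin{theorem}[Private Preconditioning]\label{thm:precond}
There is a polynomial time $\frac{\eps^2}{2}$-zCDP algorithm that takes
\[
n=O\left(d^2+\log(1/\beta)+\frac{d^2+d\sqrt{\log\kappa}+\sqrt{\log(1/\beta)}}{\eps}\right)
\]
samples from $\cN(0,\Sigma)$ with $\id\preceq\Sigma\preceq\kappa\id$ and outputs a positive definite matrix $A$. With probability at least $1-\beta$, $\id\preceq A\Sigma A\preceq C_0\id$, where $C_0=16800$.
\end{theorem}

\subsubsection{Private Selection over a Large Range}
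Both theorems rest on a mechanism that has nothing to do with Gaussians. Small scores are good.

\begin{theorem}[Private Selection]\label{thm:select}
Let $(\Omega,\nu)$ be a probability space. For each dataset $X$ let $s_X:\Omega\to[0,\infty)$ be measurable, with $\|s_X-s_{X'}\|_\infty\le1$ for neighboring $X,X'$. For all $m\ge10$ and $\eps>0$ there are a number $T=O(m/\eps)$ and an $\frac{\eps^2}{2}$-zCDP mechanism with the following guarantee. If
\[
\nu(s_X=0)\ge e^{-m^2}\qquad\text{and}\qquad \nu(s_X\le T)\le e^m\,\nu(s_X=0),
\]
then its output $\theta$ has $s_X(\theta)\le T$ with probability at least $1-e^{-m^2}$.
\end{theorem}

The usual analysis of the exponential mechanism~\cite{MT07} would give $T=O(m^2/\eps)$ here. Theorem~\ref{thm:efficient} implements the mechanism efficiently when the sublevel sets of the score are convex.

\subsubsection{Lower Bounds}
\begin{theorem}\label{thm:lower}
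For the parameters of Theorem~\ref{thm:main}, every $\frac{\eps^2}{2}$-zCDP $(\alpha,\beta)$-learner for $\cG(d,R,\kappa)$ takes $\Omega(n^*)$ samples.
\end{theorem}

The methods behind Theorem~\ref{thm:lower} are known ones. We give a full proof because bounds imported from approximate privacy lose logarithmic factors.

\subsection{Techniques}

\textbf{The cost of recursion.} The preconditioner of~\cite{KLSU19} divides the privacy budget among $\Theta(\log\kappa)$ rounds. Each round adds a noise matrix of relative spectral norm about $d^{3/2}\sqrt{\log\kappa}/(\eps n)$, and this is the origin of the last term in \eqref{eq:klsu}. We find the preconditioner in a single step.

\medskip\noindent\textbf{A quadratic penalty.} Write $u=\eps s_X$. The exponential mechanism gives weight $e^{-u}$ to a candidate. To suppress a set of bad candidates that is $e^{m^2}$ times larger than the good set, it needs their scores to reach $u\approx m^2$. We use the weight $e^{-u-(u-a)_+^2}$ with $a\approx m$, for which $u\approx m$ is enough. The privacy loss at a candidate is now about $\eps(1+(u-a)_+)$. This is acceptable for zCDP provided that $(u-a)_+$ is subgaussian under the output distribution, which holds when the sublevel sets do not grow too fast. We test that condition with Gaussian noise, and output a sample from $\nu$ if the test fails.

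\medskip\noindent\textbf{A convex score for covariances.} To apply the mechanism with $n\approx m/\eps$, we need a score that remains informative when a constant fraction of the data is changed. Certifying that a candidate covariance is not too small is easy. To certify that it is not too large, we must show that the variance in no direction comes from a few outliers. A small semidefinite program does this from $O(d^2)$ samples.

\medskip\noindent\textbf{Clipping without logarithms.} After preconditioning we clip at radius $O(\sqrt d)$, which discards some genuine samples. The resulting bias is a known function of the unknown parameters. It is also a contraction, so post-processing removes it.

\subsection{Additional Related Work}

\emph{Learning Gaussians.} Karwa and Vadhan~\cite{KV18} treated the univariate case. Bun, Kamath, Steinke and Wu~\cite{BKSW19} gave inefficient pure DP learners through hypothesis selection, which we also use in Section~\ref{sec:tiny}. Under approximate privacy the range can be removed from the sample complexity~\cite{AAK21,KMSSU22,KMV22,AL22,HKMN23}, but those algorithms do not satisfy zCDP. Private estimation from truncated samples is studied in~\cite{ZZ25}. Covariance release for data in a known ball under pure DP~\cite{DNM26} is a different problem.

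\medskip\noindent\emph{Robustness and privacy.} Scores that count changed samples come from the inverse sensitivity mechanism and the robustness-to-privacy reductions~\cite{AD20,AUZ23,HKMN23}. Their efficient realization by sum-of-squares relaxations and convex sampling is due to~\cite{HKM22,HKMN23}. Our test is a form of propose-test-release~\cite{DL09}. It is modeled on the volume-ratio test of Brown, Gaboardi, Smith, Ullman and Zakynthinou~\cite{BGSUZ21}, which yields approximate DP. Mixing with a fixed distribution in order to absorb rare failures is a standard device; see~\cite{LWMW25,CSS26} for recent versions.

\medskip\noindent\emph{Lower bounds.} Kamath, Mouzakis and Singhal~\cite{KMS22} proved a lower bound of order $d^2/(\alpha\eps)$ under approximate DP; see also~\cite{Nar23,PH24}. Our argument combines such fingerprinting with the van Trees inequality~\cite{GL95}, a combination that appears for example in~\cite{CCV24}. The packing method for zCDP is from~\cite{BS16}. The necessity of $\sqrt{\log\kappa}$ once $d\ge2$ was noted in~\cite{KLSU19}.

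\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell=\log(1/\beta)\ge1$, and $c,C$ are positive absolute constants whose values may change. Two datasets are \emph{neighboring}, written $X\sim X'$, if they differ in at most one entry. We write $D_\lambda$ for the R\'enyi divergence of order $\lambda$, which is nondecreasing in $\lambda$.

\begin{definition}[\cite{BS16}]
An algorithm $M$ is \emph{$\rho$-zCDP} if $D_\lambda(M(X)\|M(X'))\le\rho\lambda$ for all $X\sim X'$ and $\lambda>1$.
\end{definition}

\begin{fact}[\cite{BS16}]\label{fact:zcdp}
\leavevmode
\begin{enumerate}
\item R\'enyi divergence does not increase under post-processing and adds over independent components. Adaptively running $\rho$-zCDP algorithms on disjoint batches is $\rho$-zCDP.
\item $D_\lambda(\cN(x,\sigma^2\id)\|\cN(x',\sigma^2\id))=\lambda\|x-x'\|_2^2/(2\sigma^2)$.
\item (Group privacy.) If $D_\lambda(P_i\|P_{i+1})\le\rho\lambda$ for all $\lambda>1$ and $0\le i<j$, then $D_\lambda(P_0\|P_j)\le j^2\rho\lambda$ for all $\lambda>1$.
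\end{enumerate}
\end{fact}

Suppose $M$ is $\frac{\eps^2}{2}$-zCDP and $X,X'$ differ in at most $j$ entries. Group privacy at $\lambda=2$ and Cauchy--Schwarz give, for every event $E$,
\begin{equation}\label{eq:group}
\Pr[M(X)\in E]^2\le e^{\eps^2j^2}\Pr[M(X')\in E].
\end{equation}

\noindent\textbf{Parameters and distributions.} We use the following comparison, which is \cite[Theorem~1.8]{AAL23} and builds on~\cite{DMR18}.

\begin{fact}\label{fact:tv}
Let $\delta=\max\{\|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-\id\|_F,\ \|\Sigma^{-1/2}(\mu-\mu')\|_2\}$. Then
\[
c\min\{1,\delta\}\le\dtv(\cN(\mu,\Sigma),\cN(\mu',\Sigma'))\le C\delta.
\]
\end{fact}

\noindent\textbf{Computation.} We assume exact real arithmetic, including standard functions and eigendecompositions, and exact sampling of uniform and Gaussian variables. Convex programming and sampling from convex bodies are only approximate, and we account for their errors. A convex body in $\R^k$ is \emph{centered} if we are given concentric balls of radii $r_1\le r_2$ inside and around it. Polynomial time below includes a polynomial dependence on $k$, $|\log r_1|$ and $|\log r_2|$.

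\begin{fact}\label{fact:convex}
Let $K$ be a centered convex body with a membership oracle.
\begin{enumerate}
\item \cite[Theorem~4.3.13]{GLS88} A Lipschitz convex function that can be evaluated to any given precision can be minimized over $K$ to within $\delta$. The time is polynomial in $\log(1/\delta)$ and the logarithm of the Lipschitz constant.
\item \cite{DFK91,KLS97,LV06} In time polynomial in $1/\xi$ and $\log(1/\zeta)$, one can estimate the volume of $K$ within a factor $e^{\pm\xi}$ with probability $1-\zeta$, and sample within total variation distance $\zeta$ of the uniform distribution on $K$.
\end{enumerate}
\end{fact}

Standard concentration results (the Hoeffding, Bernstein, Hanson--Wright and VC inequalities, and bounds on nets and sample covariances) can be found in~\cite{Ver18}. We allow each step to fail with probability $O(\beta)$. Rescaling $\beta$ at the end changes only constants.

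\section{Private Selection over a Large Range}\label{sec:select}

\subsection{The Mechanism}

Fix $m\ge10$, and put $a=8m$ and $b=10m$. For $x\ge0$ let
\[
\phi(x)=\min\{x,b\}+(\min\{x,b\}-a)_+^2 .
\]
This function is nondecreasing and $5m$-Lipschitz, and $0\le\phi\le5m^2$. For measurable $u:\Omega\to[0,\infty)$ define
\[
Z_u=\int e^{-\phi(u)}\,d\nu,\qquad p_u=\frac{e^{-\phi(u)}}{Z_u},\qquad W_u(x)=\nu(u\le x),
\]
\[
\Delta_u=\max\left\{0,\ \sup_{0\le y\le a}\left[y-\log\frac{W_u(b+y)+e^{-m^2}}{W_u(a-y)}\right]\right\}.
\]
The bracket is $-\infty$ when the denominator vanishes. The logarithm is positive, so $0\le\Delta_u\le a$. Also $e^{-5m^2}\le p_u\le e^{5m^2}$.

\begin{algorithm}[ht]
\caption{Quadratic exponential mechanism}\label{alg:select}
\textbf{Input:} a function $u:\Omega\to[0,\infty)$ and a parameter $m\ge10$.
\begin{enumerate}
\item Draw $G\sim\cN(0,1)$.
\item If $\Delta_u+G\ge4m$, return a sample from the density $p_u$. Otherwise return a sample from $\nu$.
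\end{enumerate}
\end{algorithm}

Let $\Phi$ be the standard normal distribution function. The output has density
\[
P_u=\pi_up_u+(1-\pi_u),\qquad \pi_u=\Phi(\Delta_u-4m),
\]
with respect to $\nu$. In particular $P_u\ge e^{-5m^2}$ everywhere.

\subsection{Privacy Analysis}

\begin{lemma}\label{lem:lip}
$|\Delta_u-\Delta_{u'}|\le\|u-u'\|_\infty$.
\end{lemma}
\begin{proof}
Let $\eta=\|u-u'\|_\infty$. By symmetry it suffices to show $\Delta_{u'}\ge\Delta_u-\eta$, and we need only consider $y$ at which the bracket for $u$ exceeds $\eta$. Then $y>\eta$. We have $W_{u'}(b+y-\eta)\le W_u(b+y)$ and $W_{u'}(a-y+\eta)\ge W_u(a-y)$. So the bracket for $u'$ at $y-\eta$ is at least the bracket for $u$ at $y$, minus $\eta$.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose $\Delta_u>0$, and let $Y=(\min\{u,b\}-a)_+$. Under $p_u$ we have $\Pr[Y\ge r]\le e^{-r^2/2}$ for all $r>0$, and $\Pr[u\ge b]\le e^{-3m^2}$.
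\end{lemma}
\begin{proof}
Some $y\in[0,a]$ has $W_u(a-y)\ge e^{-y}(W_u(b)+e^{-m^2})$. Hence
\[
Z_u\ge e^{-(a-y)}W_u(a-y)\ge e^{-a}\bigl(W_u(b)+e^{-m^2}\bigr).
\]
The integral of $e^{-\phi(u)}$ over $\{u\ge b\}$ is at most $e^{-a-4m^2}$, which gives the second claim. For $0<r\le2m$, the integral over $\{u\ge a+r\}$ is at most
\[
W_u(b)e^{-a-r^2}+e^{-a-4m^2}\le e^{-r^2/2}e^{-a}\bigl(W_u(b)+e^{-m^2}\bigr).
\]
Since $Y\le2m$, the first claim follows.
\end{proof}

\begin{lemma}\label{lem:renyi}
Let $p,q$ be positive densities and $0<\eta\le1$. Suppose $L=\log(p/q)$ has subgaussian norm $O(\eta)$ under $p$. Then $D_\lambda(p\|q)=O(\lambda\eta^2)$ for all $\lambda>1$.
\end{lemma}
\begin{proof}
Expectations are under $p$. From $1=\E e^{-L}\le1-\E L+\E[L^2e^{|L|}]$ we get $\E L=O(\eta^2)$. The centered variable satisfies $\E e^{t(L-\E L)}\le e^{Ct^2\eta^2}$ for all $t$. Now use $D_\lambda(p\|q)=\frac{1}{\lambda-1}\log\E e^{(\lambda-1)L}$.
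\end{proof}

\begin{lemma}\label{lem:privacy}
There is an absolute constant $C_*$ such that $D_\lambda(P_u\|P_{u'})\le C_*\lambda\|u-u'\|_\infty^2$ for all $u,u'$ and all $\lambda>1$.
\end{lemma}
\begin{proof}
Let $\eta=\|u-u'\|_\infty$. We may assume $\eta\le1$. Otherwise, cut the segment from $u$ to $u'$ into $\lceil\eta\rceil$ equal steps and apply group privacy.

\emph{Case 1: $\Delta_u>0$.} Between $u(\theta)$ and $u'(\theta)$ the slope of $\phi$ is at most $3+2Y(\theta)$. Thus $|\phi(u)-\phi(u')|\le\eta(3+2Y)$. Since $Z_{u'}/Z_u=\E_{p_u}e^{\phi(u)-\phi(u')}$, Jensen's inequality gives
\[
e^{-\eta\,\E_{p_u}(3+2Y)}\le\frac{Z_{u'}}{Z_u}\le\bigl(\E_{p_u}e^{3+2Y}\bigr)^\eta .
\]
By Lemma~\ref{lem:tail} both expectations are bounded by constants. So $|\log(p_u/p_{u'})|\le\eta(C+2Y)$, and Lemmas~\ref{lem:tail} and~\ref{lem:renyi} give $D_\lambda(p_u\|p_{u'})=O(\lambda\eta^2)$. The output is a post-processing of $\Delta_u+G$ and an independent sample from $p_u$. By Lemma~\ref{lem:lip}, the first component adds at most $\lambda\eta^2/2$ to the divergence.

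\emph{Case 2: $\Delta_u=0$.} Now $\Delta_{u'}\le\eta\le1$. As $(4m-1)^2/2\ge7m^2$, we have
\[
\pi_u,\pi_{u'}\le e^{-7m^2}\qquad\text{and}\qquad|\pi_u-\pi_{u'}|\le\eta e^{-7m^2}.
\]
The Lipschitz bound on $\phi$ gives $|\log(p_u/p_{u'})|\le10m\eta$, and hence $|p_u-p_{u'}|\le10m\eta e^{5m^2}$. Therefore, pointwise,
\[
|P_u-P_{u'}|\le|\pi_u-\pi_{u'}|\,|p_u-1|+\pi_{u'}|p_u-p_{u'}|\le(1+10m)e^{-2m^2}\eta\le\eta/2 .
\]
Both densities are at least $1/2$, so $|\log(P_u/P_{u'})|\le\eta$. Apply Lemma~\ref{lem:renyi}.
\end{proof}

\subsection{Accuracy Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Put $\eta=\eps/(4\sqrt{C_*})$ and $T=18m/\eta$, and run Algorithm~\ref{alg:select} on $u=\eta s_X$. By Lemma~\ref{lem:privacy} this is $\frac{\eps^2}{16}$-zCDP. Under the hypotheses of the theorem, the choice $y=a$ shows
\[
\Delta_u\ge8m-\log(e^m+1)\ge6m .
\]
So $1-\pi_u\le e^{-2m^2}$. By Lemma~\ref{lem:tail}, the output has $u<b$, and hence $s_X\le T$, except with probability $2e^{-2m^2}$.
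\end{proof}

\subsection{An Efficient Implementation}

Keep $\eta$ as above, and now let $T=\lfloor18m/\eta\rfloor$. Let $\Omega=[-\Gamma,\Gamma]^k$ with $\Gamma\ge1$ carry the uniform probability measure $\nu$. Partition it into $N$ congruent cubes, called \emph{cells}. Suppose we have convex functions $F_t(\,\cdot\,;X)$ for $t=0,\dots,T$, each Lipschitz with a constant $H\ge2$, and put
\[
K_t^z(X)=\{\theta\in\Omega:F_t(\theta;X)\le z\}.
\]
We call the family \emph{nested} if $K_t^z(X)\subseteq K_{t+1}^z(X')$ for all $z\in[0,1]$, $t<T$ and $X\sim X'$. This includes the case $X'=X$.

\begin{theorem}\label{thm:efficient}
For every nested family there is an $\frac{\eps^2}{2}$-zCDP algorithm that outputs a cell and has the following guarantee. If
\[
\nu(K_0^0(X))\ge e^{-m^2}\qquad\text{and}\qquad\nu(K_T^1(X))\le e^m\nu(K_0^0(X)),
\]
then the cell meets $K_T^1(X)$ with probability at least $1-e^{-m^2}$. The running time, the number of evaluations of the $F_t$, and the number of bits of precision they require are all polynomial in $k$, $m$, $1+1/\eps$, $\log N$ and $\log(H\Gamma)$.
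\end{theorem}
\begin{proof}
Consider first an ideal algorithm. It draws $z$ uniformly from $[0,1]$ and sets $K_t=K_t^z(X)$. It lets $s_X(\theta)$ be the least $t$ with $\theta\in K_t$, or $T+1$ if there is none. It runs Algorithm~\ref{alg:select} on $u=\eta s_X$ and reports the cell containing the result.

For every $z$ this score has sensitivity one. By the preceding proof, the ideal algorithm is $\frac{\eps^2}{16}$-zCDP and fails with probability at most $2e^{-2m^2}$. It gives every cell probability at least $e^{-5m^2}/N$.

Let $\gamma=\min\{1,\eps^2\}/20$. We will reproduce the probability of every cell within a factor $e^{\pm\gamma}$, on every dataset. Accuracy is then clear. For $\lambda\ge2$ the R\'enyi divergence grows by at most $\frac{2\lambda-1}{\lambda-1}\gamma\le3\gamma$, so it remains at most $\lambda\eps^2/4$. For $1<\lambda<2$ it is at most $D_2\le\eps^2/2$. This gives the privacy claim.

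\emph{Relative errors.} With $w_t=e^{-\phi(\eta t)}$ we have
\[
e^{-\phi(u)}=w_{T+1}+\sum_{t=0}^T(w_t-w_{t+1})\one_{K_t}.
\]
So $p_u$ is a mixture of $\nu$ and the uniform distributions on the $K_t$, with weights determined by the volumes $\nu(K_t)$. Also $W_u(x)=\nu(K_{\lfloor x/\eta\rfloor})$ for $0\le x\le18m$, so $\Delta_u$ can be computed from the same volumes.

Suppose we know them within factors $e^{\pm\xi}$. The mixture weights then change by factors $e^{\pm2\xi}$, and $\Delta_u$ changes by at most $2\xi$. Since $|(\log\Phi)'(x)|\le|x|+1$, both $\pi_u$ and $1-\pi_u$ change by factors $e^{\pm O(m\xi)}$. Taking $\xi=c\gamma/m$ changes $P_u$ pointwise by a factor within $e^{\pm\gamma/2}$.

\emph{Additive errors.} Let $\zeta=c\gamma e^{-5m^2}/N$. A further error of $O(\zeta)$ in total variation changes each cell probability by a factor within $e^{\pm\gamma/2}$, if $c$ is small. Put $\delta=\zeta/(T+1)$, and find a point $\theta_t$ that minimizes $F_t$ over $\Omega$ to within $\delta$.

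Except with probability $O(\zeta)$, the threshold $z$ is more than $3\delta$ away from each of the $T+1$ minima. In that case $K_t$ is empty if $F_t(\theta_t)>z$. If instead $F_t(\theta_t)\le z$, then $F_t(\theta_t)\le z-2\delta$, and $K_t$ contains a known cube of side $\delta/(H\sqrt k)$ with a corner at $\theta_t$. So each nonempty $K_t$ is centered. Fact~\ref{fact:convex} supplies its volume and a sample from it, with total error probability $O(\zeta)$.

It remains to answer the membership queries. The procedure uses $z$ only in comparisons of the form $F_t(\theta)\le z$, and it makes at most $q$ of them for a polynomially bounded $q$. Fix $X$ and all randomness except $z$. The procedure is then a decision tree with fewer than $2^q$ comparisons in total. Except with probability $2\zeta$, the threshold is more than $\zeta2^{-q}$ away from all the compared values. Evaluating $F_t$ to precision $\zeta2^{-q}$ then answers every query correctly.
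\end{proof}

\section{Private Preconditioning for Gaussians}\label{sec:precond}

In this section $k=d(d+1)/2$, and $\ip{A}{B}=\tr(AB)$ for symmetric matrices.

\subsection{Deterministic Regularity Conditions}

\begin{lemma}\label{lem:regular}
Let $Y_1,\dots,Y_n\sim\cN(0,\id)$ be independent, with $n\ge C(d^2+\ell)$. With probability $1-O(\beta)$ the following hold.
\begin{enumerate}
\item[(R1)] $\frac1n\sum_iY_iY_i^\top\preceq2\id$.
\item[(R2)] $\frac1n\sum_iw_iY_iY_i^\top\succeq\frac1{10}\id$ whenever $w\in[0,1]^n$ and $\sum_i(1-w_i)\le n/10$.
\item[(R3)] There is $\cI\subseteq[n]$ with $|\cI|\ge0.9n$ such that $\sum_{i\in\cI}\ip{S}{Y_iY_i^\top-\id}^2\le160n\|S\|_F^2$ for all symmetric $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(R1) is the usual bound on a sample covariance. For a unit vector $v$, the set $\{y:|\ip vy|\ge1/2\}$ has probability above $0.6$. These sets form a class of VC dimension $O(d)$, so with high probability each contains at least $n/2$ samples. These samples have total weight at least $0.4n$, which gives (R2).

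For (R3) we use the barrier method, as in the trimming argument of~\cite{CSV17}. View $y_i=Y_iY_i^\top-\id$ as a vector in $\R^k$, isometrically, so that $\E y_iy_i^\top=2\id$. For a symmetric $k\times k$ matrix $A\prec u\id$ and $\delta>0$, let $\Psi^u(A)=\tr(u\id-A)^{-1}$ and
\[
B=\frac{((u+\delta)\id-A)^{-2}}{\Psi^u(A)-\Psi^{u+\delta}(A)}+((u+\delta)\id-A)^{-1}.
\]
By \cite[Lemma~3.3]{BSS12}, if $y^\top By\le1$ then $A+yy^\top\prec(u+\delta)\id$ and $\Psi^{u+\delta}(A+yy^\top)\le\Psi^u(A)$. The denominator in $B$ is at least $\delta\tr((u+\delta)\id-A)^{-2}$, so $\tr B\le1/\delta+\Psi^u(A)$.

Start with $\delta=80$, $A=0$ and $u=80k$, so that $\Psi^u(A)=1/80$. Process the $y_i$ in order. If $y_i^\top By_i\le1$, put $i$ in $\cI$ and add $y_iy_i^\top$ to $A$. In either case increase $u$ by $80$. The potential never increases. By Markov's inequality, each index is rejected with conditional probability at most $2\tr B\le1/20$. By Azuma's inequality, at most $n/10$ indices are rejected, except with probability $e^{-cn}$. At the end $A\preceq80(k+n)\id\preceq160n\id$.
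\end{proof}

\subsection{A Convex Score for Covariance Matrices}

Let $\cV$ be the set of positive semidefinite block matrices $V=(V_{ij})_{0\le i,j\le n}$ with $d\times d$ blocks such that
\[
\text{every block }V_{ij}\text{ is symmetric},\qquad V_{ii}=V_{0i}\ \text{ for all }i,\qquad\tr V_{00}=1 .
\]
Write $V_i=V_{ii}$. The principal submatrix on blocks $0$ and $i$ shows that $0\preceq V_i\preceq V_0$. The intended elements are $V_{ij}=b_ib_jvv^\top$, where $v$ is a unit vector, $b_0=1$ and $b_i\in\{0,1\}$.

Let $\Lambda=40000$. For symmetric $\Theta$ and an integer $0\le t\le n/(2\Lambda)$, define
\begin{align*}
F_t^+(\Theta;X)&=1+\min\Bigl\{\lambda_{\max}\Bigl(\frac1n\sum_iw_iX_iX_i^\top-120\Theta\Bigr):\ w\in[0,1]^n,\ \sum_i(1-w_i)\le t\Bigr\},\\
F_t^-(\Theta;X)&=\max_{V\in\cV}\Bigl\{\Bigl(1-\frac{\Lambda t}{n}\Bigr)\ip{V_0}{\Theta}-\frac1n\sum_{i=1}^n\Bigl(\ip{V_0-V_i}{X_iX_i^\top}+\Lambda\ip{V_i}{\Theta}\Bigr)\Bigr\},
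\end{align*}
and let $F_t=\max\{F_t^+,F_t^-\}$. If the maximum were taken over intended elements only, $F_t^-$ would compare $v^\top\Theta v$ with the average of $\min\{\ip{v}{X_i}^2,\Lambda v^\top\Theta v\}$. No single sample can contribute much to that average.

Both functions are convex and $O(1)$-Lipschitz in $\Theta$ for the spectral norm. Both can be evaluated to precision $\delta$ in time polynomial in the input size and $\log(1/\delta)$, by Fact~\ref{fact:convex}. For $F_t^-$, note that $\cV$ is a centered body within its affine hull. Indeed $\tr V\le n+1$ on $\cV$, and the element $V_{ij}=\E[b_ib_j]\,\id/d$, with independent fair bits $b_1,\dots,b_n$, has least eigenvalue $\Omega(1/(nd))$.

\begin{lemma}\label{lem:nested}
The family $F_t$ is nested.
\end{lemma}
\begin{proof}
Let $X,X'$ agree outside position $j$, and suppose $F_t(\Theta;X)\le z\le1$. Setting $w_j=0$ shows that $F_{t+1}^+(\Theta;X')\le F_t^+(\Theta;X)$. Moreover, $F_t^+(\Theta;X)\le1$ forces $\Theta\succeq0$.

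Given $V\in\cV$, obtain $V'$ by replacing block row and column $j$ with copies of block row and column $0$. Then $V'\in\cV$, $V'_j=V_0$, and $V'_i=V_i$ for $i\ne j$. The $j$th summand for $(X,V')$ equals $\Lambda\ip{V_0}{\Theta}$, while the $j$th summand for $(X',V)$ is nonnegative. So the objective for $(X',t+1,V)$ is at most the objective for $(X,t,V')$. Hence $F_{t+1}^-(\Theta;X')\le F_t^-(\Theta;X)$.
\end{proof}

The next inequality shows that the relaxation is tight enough.

\begin{lemma}\label{lem:sos}
Let $M_i$, $i\in\cI$, be symmetric matrices with $\sum_{i\in\cI}\ip{S}{M_i}^2\le L\|S\|_F^2$ for all symmetric $S$. Then every $V\in\cV$ satisfies
\[
\sum_{i\in\cI}\ip{V_i}{M_i}\le\Bigl(L\sum_{i\in\cI}\tr V_i\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Write $V$ as a Gram matrix, $(V_{ij})_{pq}=\ip{u_{i,p}}{u_{j,q}}$, and let $y_{pq,r}=\sum_{i\in\cI}(M_i)_{pq}u_{i,r}$. Since $V_i=V_{0i}$ and $\sum_p\|u_{0,p}\|^2=1$,
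\[
\sum_{i\in\cI}\ip{V_i}{M_i}=\sum_p\Bigl\langle u_{0,p},\sum_qy_{pq,q}\Bigr\rangle\le\Bigl(\sum_{p,q,r}\ip{y_{pq,q}}{y_{pr,r}}\Bigr)^{1/2}.
\]
The blocks are symmetric, so $\ip{u_{i,q}}{u_{j,r}}=\ip{u_{i,r}}{u_{j,q}}$. Therefore
\[
\ip{y_{pq,q}}{y_{pr,r}}=\ip{y_{pq,r}}{y_{pr,q}}\le\tfrac12\bigl(\|y_{pq,r}\|^2+\|y_{pr,q}\|^2\bigr).
\]
The hypothesis says that the Gram matrix $(\ip{M_i}{M_j})_{i,j\in\cI}$ has norm at most $L$. Thus
\[
\sum_{p,q,r}\|y_{pq,r}\|^2=\sum_r\sum_{i,j\in\cI}\ip{M_i}{M_j}\ip{u_{i,r}}{u_{j,r}}\le L\sum_{i\in\cI}\tr V_i .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sandwich}
Suppose $\Sigma\succeq\id$, the vectors $Y_i=\Sigma^{-1/2}X_i$ satisfy (R1)--(R3), and $T\le n/(2\Lambda)$.
\begin{enumerate}
\item If $\Sigma/40\preceq\Theta\preceq\Sigma/20$, then $F_0(\Theta;X)\le0$.
\item If $F_T(\Theta;X)\le1$, then $\Sigma/1200\preceq\Theta\preceq6\Sigma$.
\end{enumerate}
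\end{lemma}
\begin{proof}
(1) By (R1), $F_0^+\le1+\lambda_{\max}(2\Sigma-3\Sigma)\le0$. For $F_0^-$, observe that
\[
V_{ij}\mapsto\Sigma^{1/2}V_{ij}\Sigma^{1/2}/\tr(\Sigma V_0)
\]
maps $\cV$ to itself. If we also whiten the data and $\Theta$, the objective is multiplied by a positive number. So we may assume $\Sigma=\id$.

Fix $V\in\cV$ and put $\sigma=\sum_{i\in\cI}\tr V_i$. All summands in the definition of $F_0^-$ are nonnegative, so we may drop those outside $\cI$. By (R2), (R3) and Lemma~\ref{lem:sos}, the remaining sum is at least
\[
\sum_{i\in\cI}\ip{V_0}{Y_iY_i^\top}-\sum_{i\in\cI}\ip{V_i}{Y_iY_i^\top-\id}+\Bigl(\frac\Lambda{40}-1\Bigr)\sigma\ \ge\ \frac n{10}-\sqrt{160n\sigma}+999\sigma .
\]
Since $\sqrt{160n\sigma}\le n/20+800\sigma$, this is at least $n/20\ge n\ip{V_0}{\Theta}$. Hence $F_0^-\le0$.

(2) From $F_T^+\le1$ and (R2) we get $120\Theta\succeq\Sigma/10$. In $F_T^-$, take $V_{00}=vv^\top$ for a unit vector $v$, and all other blocks zero. By (R1), $\frac12v^\top\Theta v\le2v^\top\Sigma v+1\le3v^\top\Sigma v$.
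\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:precond}]
Let $\Omega$ be the cube of symmetric matrices with entries in $[-\kappa,\kappa]$. Divide it into cells of side about, and at most, $1/(2400d)$. Apply Theorem~\ref{thm:efficient} to the family $F_t$, with
\[
m=C\bigl(d^2+\sqrt{d^2\log(d\kappa)+\ell}\bigr)=O\bigl(d^2+d\sqrt{\log\kappa}+\sqrt\ell\bigr).
\]
The stated sample size ensures that $T\le n/(2\Lambda)$ and that Lemma~\ref{lem:regular} applies. Let $\Theta$ be the center of the returned cell. Output $A=\sqrt7\,\Theta^{-1/2}$ if $\Theta\succ0$, and $A=\id$ otherwise. Privacy and running time follow from Lemma~\ref{lem:nested} and Theorem~\ref{thm:efficient}.

Assume (R1)--(R3), and let $B=\{S:0\preceq S\preceq\Sigma\}$. By Lemma~\ref{lem:sandwich}, $K_0^0$ contains $\Sigma/40+B/40$, and $K_T^1$ is contained in $6B$. So $\nu(K_T^1)\le240^k\nu(K_0^0)$. As $\Sigma\succeq\id$, the set $B/40$ contains a cube of side $1/(40d)$, and thus $\nu(K_0^0)\ge(80d\kappa)^{-k}$. Both hypotheses of Theorem~\ref{thm:efficient} therefore hold.

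With probability $1-O(\beta)$, then, $\Theta$ is within spectral distance $1/2400$ of $K_T^1$. It follows that $\Sigma/2400\preceq\Theta\preceq7\Sigma$, which means $\id\preceq A\Sigma A\preceq16800\,\id$.
\end{proof}

\section{Privately Learning Well-Conditioned Gaussians}\label{sec:fine}

\subsection{Coarse Location Estimation}

Let $\cA$ be a finite set of unit vectors in $\R^k$ with $\cA=-\cA$. Put $\|\theta\|_\cA=\max_{v\in\cA}\ip v\theta$, and assume $\|\theta\|_\infty\le2\|\theta\|_\cA$ for all $\theta$.

\begin{lemma}\label{lem:locate}
Let $r,S\ge1$. Let $Y_1,\dots,Y_n$ be i.i.d., and let $\theta^*$ satisfy $\|\theta^*\|_\infty\le S$ and
\[
\Pr\bigl[|\ip{v}{Y_1-\theta^*}|>r\bigr]\le1/10\qquad\text{for all }v\in\cA .
\]
There is an $\frac{\eps^2}{2}$-zCDP algorithm that, for
\[
n=O\left(\log|\cA|+\ell+\frac{k+\sqrt{k\log S+\ell}}{\eps}\right),
\]
outputs $\hat\theta$ with $\|\hat\theta-\theta^*\|_\cA\le5r$ with probability $1-O(\beta)$. Its running time is polynomial in the input size, $|\cA|$ and $\log(rS)$.
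\end{lemma}
\begin{proof}
For $t\le n/4$, let $q_{v,t}$ be the $(\lceil n/2\rceil+t)$th smallest of the numbers $\ip v{Y_i}$, and let
\[
F_t(\theta)=\max_{v\in\cA}\bigl(\ip v\theta-q_{v,t}\bigr)-2r .
\]
Changing one sample moves an order statistic by at most one position, so the family is nested. Apply Theorem~\ref{thm:efficient} with $\Gamma=S+2r$, cells of Euclidean diameter at most $r$, and $m=C(k+\sqrt{k\log S+\ell})$. Return the center of the cell. The sample size ensures $T\le n/4$.

By Hoeffding's inequality and a union bound, with probability $1-\beta$ each $v\in\cA$ has at most $n/5$ samples with $|\ip v{Y_i-\theta^*}|>r$. Then $|q_{v,t}-\ip v{\theta^*}|\le r$ for all $v$ and $t$. So $K_0^0$ contains the $\|\cdot\|_\cA$-ball of radius $r$ about $\theta^*$, and $K_T^1$ lies in the ball of radius $4r$. The volume ratio is at most $4^k$. The smaller ball contains a cube of side $2r/\sqrt k$, so $\nu(K_0^0)\ge(3S\sqrt k)^{-k}$. Theorem~\ref{thm:efficient} gives the claim.
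\end{proof}

\subsection{Clipping and Removing the Bias}

Write $\theta=(\mu,\Sigma)$ and $P_\theta=\cN(\mu,\Sigma)$, and use the Euclidean norm $|\theta|^2=\|\mu\|_2^2+\|\Sigma\|_F^2$. Let
\[
\cC=\{(\mu,\Sigma):\|\mu\|_2\le C_0\sqrt d,\ \id\preceq\Sigma\preceq C_0\id\}.
\]
This set is convex, and $|\theta|\le2C_0\sqrt d$ on it. The Euclidean projection $\Pi$ onto $\cC$ rescales $\mu$ and clips the eigenvalues of $\Sigma$. By Fact~\ref{fact:tv},
\begin{equation}\label{eq:tvC}
c\min\{1,|\theta-\theta'|\}\le\dtv(P_\theta,P_{\theta'})\le C|\theta-\theta'|\qquad(\theta,\theta'\in\cC).
\end{equation}

For independent $x,x'\sim P_\theta$, the statistic
\[
h(x,x')=\Bigl(x,\ \tfrac12(x-x')(x-x')^\top\Bigr)
\]
has mean $\theta$. By the Hanson--Wright inequality, $\ip v{h-\theta}$ has subexponential norm $O(1)$ for all unit vectors $v$ and all $\theta\in\cC$. For a large constant $B$ define
\[
\cE=\{(x,x'):\|x\|_2^2+\|x'\|_2^2>Bd\},\qquad\psi=h\one_{\cE^c},\qquad g(\theta)=\E_\theta[h\one_\cE].
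\]
Then $|\psi|\le2Bd$ and $\E_\theta\psi=\theta-g(\theta)$.

\begin{lemma}\label{lem:bias}
If $B$ is a sufficiently large absolute constant, then $g$ is $\frac12$-Lipschitz on $\cC$. Moreover, for $\theta\in\cC$ and $\alpha\le1$, the average of $\psi$ over $C(d^2+\ell)/\alpha^2$ independent pairs is within $\alpha/2$ of $\E_\theta\psi$ with probability $1-\beta$.
\end{lemma}
\begin{proof}
On $\cC$ we have $\Pr_\theta[\cE]\le e^{-cBd}$ once $B$ is large, and $\E_\theta|h|^4\le Cd^4$. Let $S_v$ be the derivative of the log-likelihood of a pair in the unit direction $v=(v_\mu,v_\Sigma)$. Since $\Sigma\succeq\id$,
\[
\E_\theta S_v^2=2v_\mu^\top\Sigma^{-1}v_\mu+\|\Sigma^{-1/2}v_\Sigma\Sigma^{-1/2}\|_F^2\le2 .
\]
By H\"older's inequality,
\[
|\partial_vg(\theta)|=\bigl|\E_\theta[h\one_\cE S_v]\bigr|\le(\E_\theta|h|^4)^{1/4}\Pr\nolimits_\theta[\cE]^{1/4}\sqrt2\le Cde^{-cBd/4}\le\tfrac12 .
\]
As $\cC$ is convex, this proves the first claim.

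Next, $\psi-\theta=(h-\theta)\one_{\cE^c}-\theta\one_\cE$. The unit marginals of the first term have subexponential norm $O(1)$. So do those of the second, because $|\theta|=O(\sqrt d)$ and $\Pr_\theta[\cE]\le e^{-d}$. Bernstein's inequality and a union bound over a $\frac12$-net of the unit sphere, of size $e^{O(d^2)}$, give the second claim.
\end{proof}

\begin{algorithm}[ht]
\caption{Clip, perturb and debias}\label{alg:debias}
\textbf{Input:} samples $X_1,\dots,X_{2n}$ and parameters $\eps,\alpha,\beta$.
\begin{enumerate}
\item Let $Y=\frac1n\sum_{i=1}^n\psi(X_{2i-1},X_{2i})+\cN(0,\sigma^2\id)$, where $\sigma=4Bd/(\eps n)$.
\item Let $\theta_0=(0,\id)$ and $J=\lceil\log_2(4C_0\sqrt d/\alpha)\rceil$.
\item For $j=0,\dots,J-1$: let $\bar\psi_j$ be the average of $\psi$ over $C(d^2+\ell+\log J)/\alpha^2$ synthetic pairs drawn from $P_{\theta_j}$, and set $\theta_{j+1}=\Pi(Y+\theta_j-\bar\psi_j)$.
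\item Return $\theta_J$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:fine}
Algorithm~\ref{alg:debias} is $\frac{\eps^2}{2}$-zCDP and runs in polynomial time. If the samples come from $P_\theta$ with $\theta\in\cC$, and
\[
n\ge C\left(\frac{d^2+\ell}{\alpha^2}+\frac{d^2+d\sqrt\ell}{\alpha\eps}\right),
\]
then $|\theta_J-\theta|\le4\alpha$ with probability $1-O(\beta)$.
\end{theorem}
\begin{proof}
Only the first step reads the data, and the average there has sensitivity at most $4Bd/n$. This gives privacy.

With probability $1-\beta$ the noise has norm $O(\sigma(d+\sqrt\ell))$, which is at most $\alpha/2$. By Lemma~\ref{lem:bias} and a union bound, with probability $1-O(\beta)$ we therefore have $|Y-\theta+g(\theta)|\le\alpha$, and $|\theta_j-\bar\psi_j-g(\theta_j)|\le\alpha/2$ for all $j$. Since $\Pi$ is nonexpansive and fixes $\theta$,
\[
|\theta_{j+1}-\theta|\le\tfrac32\alpha+|g(\theta_j)-g(\theta)|\le\tfrac32\alpha+\tfrac12|\theta_j-\theta| .
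\]
Hence $|\theta_J-\theta|\le3\alpha+2^{-J}\cdot4C_0\sqrt d\le4\alpha$.
\end{proof}

\subsection{Very Small Failure Probabilities}\label{sec:tiny}

When $\ell>d^2$, the term $d\sqrt\ell$ in Theorem~\ref{thm:fine} can be too large. In that regime we can afford time $e^{O(d^2)}$.

\begin{theorem}\label{thm:tiny}
There is an $\frac{\eps^2}{2}$-zCDP algorithm that takes
\[
n=O\left(\frac{d^2+\ell}{\alpha^2}+\frac{d^2+\sqrt\ell}{\alpha\eps}\right)
\]
samples from $P_\theta$, $\theta\in\cC$, and outputs $\hat\theta\in\cC$ with $|\hat\theta-\theta|\le\alpha$ with probability $1-O(\beta)$. Its running time is $e^{O(d^2)}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
Each step uses a fresh batch. The parameter space has dimension $k=O(d^2)$. A ball in it has a net of size $e^{O(k)}$ whose mesh is any given constant fraction of the radius. The points of a suitably scaled cubic lattice form such a net, and they can be listed in time $e^{O(k)}$.

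First apply Lemma~\ref{lem:locate} to the statistics $h(X_{2i-1},X_{2i})$, taking for $\cA$ a symmetric $\frac12$-net of the unit sphere. Then $|\cdot|\le2\|\cdot\|_\cA$. We may take $S=O(\sqrt d)$ and, by Chebyshev's inequality, $r=O(1)$. After projecting onto $\cC$ we have $\theta_0$ with $|\theta_0-\theta|\le r_0$, for an absolute constant $r_0\ge1$.

We now halve the error $J=\lceil\log_2(r_0/\alpha)\rceil$ times. Suppose $|\theta_j-\theta|\le r_j=2^{-j}r_0$. Put $\gamma=c_1r_j$ for a small constant $c_1$, and $\ell_j=\ell+J-j$. Project a net of the ball of radius $r_j$ about $\theta_j$ onto $\cC$. By \eqref{eq:tvC}, this gives a set $\Omega\subseteq\cC$ of size $e^{O(d^2)}$ containing some $\omega^*$ with $\dtv(P_{\omega^*},P_\theta)\le\gamma$.

For $\omega,\omega'\in\Omega$, let $E_{\omega,\omega'}$ be the set on which the density of $P_\omega$ exceeds that of $P_{\omega'}$. Take a batch of
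\[
n_j=C\left(\frac{d^2+\ell_j}{\gamma^2}+\frac{d^2+\sqrt{\ell_j}}{\gamma\eps}\right)
\]
samples, with empirical measure $\hat P$. For each $\omega\in\Omega$, let $\hat P_\omega$ be the empirical measure of $n_j$ synthetic samples from $P_\omega$. Define
\[
s_X(\omega)=n_j\Bigl(\max_E|\hat P_\omega(E)-\hat P(E)|-3\gamma\Bigr)_+,
\]
where $E$ ranges over all the sets just defined. For fixed synthetic samples this score has sensitivity one. Let $\theta_{j+1}$ be the output of Theorem~\ref{thm:select}, with $\nu$ uniform on $\Omega$ and $m=O(d^2+\sqrt{\ell_j})$ large enough that $e^m\ge|\Omega|$ and $m^2\ge\ell_j$. Our choice of $n_j$ gives $T\le\gamma n_j$. On a finite set, Algorithm~\ref{alg:select} can be run exactly by enumeration.

By Hoeffding's inequality, except with probability $e^{-\ell_j}$ all the empirical probabilities above are within $\gamma$ of their expectations. Then $s_X(\omega^*)=0$, so the hypotheses of Theorem~\ref{thm:select} hold. Any $\omega$ with $s_X(\omega)\le\gamma n_j$ satisfies
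\[
\dtv(P_\omega,P_{\omega^*})=P_\omega(E_{\omega,\omega^*})-P_{\omega^*}(E_{\omega,\omega^*})\le\gamma+4\gamma+3\gamma+\gamma=9\gamma .
\]
So $\dtv(P_{\theta_{j+1}},P_\theta)\le10\gamma$, except with probability $2e^{-\ell_j}$. For small $c_1$, \eqref{eq:tvC} then gives $|\theta_{j+1}-\theta|\le r_j/2$.

The failure probabilities sum to $O(\beta)$. Since $r_j=\Theta(2^{J-j}\alpha)$, the $n_j$ sum to the claimed bound.
\end{proof}

\subsection{Putting It All Together}

\begin{algorithm}[ht]
\caption{Private Gaussian learner}\label{alg:main}
\textbf{Input:} three disjoint batches of samples, and parameters $\eps,\alpha,\beta,\kappa,R$.
\begin{enumerate}
\item Apply Theorem~\ref{thm:precond} to the differences $(X_{2i}-X_{2i-1})/\sqrt2$ of the first batch, obtaining $A$.
\item Apply Lemma~\ref{lem:locate} to the points $AX_i$ of the second batch, with $\cA=\{\pm e_1,\dots,\pm e_d\}$, $r=4\sqrt{C_0}$ and $S=\sqrt{C_0}R$, obtaining $\mu_0$.
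\item On the points $AX_i-\mu_0$ of the third batch, apply Theorem~\ref{thm:fine} if $\ell\le d^2$ and Theorem~\ref{thm:tiny} otherwise, with accuracy $c\alpha$. Call the result $(\tilde\mu,\tilde\Sigma)$.
\item Return $\cN\bigl(A^{-1}(\tilde\mu+\mu_0),\ A^{-1}\tilde\Sigma A^{-1}\bigr)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each step of Algorithm~\ref{alg:main} is $\frac{\eps^2}{2}$-zCDP on its own batch, so the whole algorithm is too.

The differences in Step~1 are i.i.d.\ from $\cN(0,\Sigma)$. So with probability $1-O(\beta)$ we have $\id\preceq A\Sigma A\preceq C_0\id$. Then $A^2\preceq A\Sigma A\preceq C_0\id$, and thus $\|A\mu\|_2\le S$. Chebyshev's inequality verifies the other hypothesis of Lemma~\ref{lem:locate}. Hence, with probability $1-O(\beta)$,
\[
\|A\mu-\mu_0\|_2\le20\sqrt{C_0d}\le C_0\sqrt d .
\]
The points in Step~3 are therefore i.i.d.\ from a Gaussian with parameters in $\cC$. By \eqref{eq:tvC}, Step~3 learns this Gaussian to total variation distance $\alpha$, and Step~4 preserves that distance.

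Each batch has size $O(n^*)$; in Step~3 we use $d\sqrt\ell\le d^2$ when $\ell\le d^2$. Theorem~\ref{thm:tiny} is invoked only when $e^{d^2}<1/\beta$, which gives the running time. Using Theorem~\ref{thm:fine} for all $\beta$ gives the variant whose running time is polynomial in $\log(1/\beta)$.
\end{proof}

\begin{remark}[Running time for tiny $\beta$]\label{rem:barrier}
Take $\ell=d^4$, $\eps=\alpha/d^2$ and constant $\kappa,R$, so that $n^*=\Theta(d^4/\alpha^2)$. On all but a $\sqrt\beta$ fraction of samples, a learner fails with probability at most $\sqrt\beta$. By \eqref{eq:group}, on these samples it still succeeds with high probability after $d^2/(2\eps)=\Omega(\alpha n^*)$ points are changed adversarially. A sample-optimal learner with running time polynomial in $\log(1/\beta)$ would thus learn Gaussians in polynomial time, with error proportional to the fraction of corruptions. Statistical query lower bounds~\cite{DKS17} are evidence that this is impossible. The analogous link for pure DP is due to Georgiev and Hopkins~\cite{GH22}.
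\end{remark}

\section{Lower Bounds for Private Gaussian Estimation}\label{sec:lower}

Let $M$ be an $\frac{\eps^2}{2}$-zCDP $(\alpha,\beta)$-learner for $\cG(d,R,\kappa)$ that takes $n$ samples. The three lemmas below account for all the terms of $n^*$, and together they prove Theorem~\ref{thm:lower}.

\subsection{Dependence on the Dimension}

\begin{lemma}\label{lem:lbdim}
$n=\Omega\bigl(d^2/\alpha^2+d^2/(\alpha\eps)\bigr)$.
\end{lemma}
\begin{proof}
Identify symmetric matrices isometrically with $\R^k$, where $k=d(d+1)/2$. Let $r\le1/2$ be chosen below, and put $s=r/\sqrt k$ and $Q=[-s,s]^k$. For $\theta\in Q$ let $P_\theta=\cN(0,\frac32\id+\theta)$. This belongs to the class, since $\|\theta\|_F\le r$.

Run $M$ on a constant number of disjoint batches, and keep an output that is within $2\alpha$ of more than half of the outputs. With probability at least $0.999$ the result is within $3\alpha$ of $P_\theta$. Let $\hat\theta\in Q$ index the nearest member of the family. The estimator $\hat\theta$ is $\frac{\eps^2}{2}$-zCDP and uses $n'=O(n)$ samples. By Fact~\ref{fact:tv}, $\|\hat\theta-\theta\|_F\le C_1\alpha$ with probability at least $0.999$. Choose $r=20C_1\alpha$, which is at most $1/2$ for small $\alpha_0$. Then, for every $\theta\in Q$,
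\begin{equation}\label{eq:mse}
\E_\theta\|\hat\theta-\theta\|_F^2\le\frac{r^2}{400}+\frac{4r^2}{1000}\le\Bigl(\frac r{12}\Bigr)^2 .
\end{equation}

Draw $\theta$ from the density $w(\theta)=\prod_js^{-1}\cos^2(\pi\theta_j/(2s))$ on $Q$, for which $\E\|\nabla\log w\|^2=\pi^2k^2/r^2$. Let $S_\theta(x)$ be the gradient in $\theta$ of the log-density of $P_\theta$. It has mean zero and covariance at most $\frac12\id$. Since $w$ vanishes on the boundary of $Q$, integration by parts gives
\begin{equation}\label{eq:parts}
k=\E\ip{\hat\theta-\theta}{\nabla\log w(\theta)}+\sum_{i=1}^{n'}\E\ip{\hat\theta-\theta}{S_\theta(X_i)} .
\end{equation}
By Cauchy--Schwarz and \eqref{eq:mse}, the first term is at most $\pi k/12$ and the sum is at most $\frac r{12}\sqrt{n'k}$. Thus $n'=\Omega(k/r^2)$. This finishes the proof if $\eps>1$.

Suppose $\eps\le1$, and fix $\theta$ and $i$. Let $X'$ be $X$ with its $i$th entry redrawn independently. By privacy, the $\chi^2$-divergence of the law of $(X,X',\hat\theta(X))$ from the law of $(X,X',\hat\theta(X'))$ is at most $e^{\eps^2}-1\le2\eps^2$. Under the second law the estimate is independent of $X_i$. So there $\ip{\hat\theta-\theta}{S_\theta(X_i)}$ has mean zero and second moment at most $\frac12(r/12)^2$. By Cauchy--Schwarz, its mean under the first law is at most $\eps r/12$. Now \eqref{eq:parts} gives $k\le\pi k/12+n'\eps r/12$, and hence $n'=\Omega(k/(r\eps))$.
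\end{proof}

\subsection{Dependence on the Failure Probability}

\begin{lemma}\label{lem:lbconf}
$n=\Omega\bigl(\ell/\alpha^2+\sqrt\ell/(\alpha\eps)\bigr)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lbdim} we may assume $\beta\le1/100$. Let $P=\cN(0,\id)$ and $P'=\cN(0,\id+C\alpha e_1e_1^\top)$. For a large constant $C$, their total variation distance $\tau$ satisfies $2\alpha<\tau=O(\alpha)$, and $\mathrm{KL}(P\|P')=O(\alpha^2)$. Let $E$ be the set of distributions within $\alpha$ of $P$. The output of $M$ lies in $E$ with probability at least $1-\beta$ under $P$, and at most $\beta$ under $P'$. The Bretagnolle--Huber inequality gives $2\beta\ge\frac12e^{-n\mathrm{KL}(P\|P')}$, which is the first bound.

Couple the two samples so that each entry differs with probability $\tau$. With probability at least $3/4$, at most $4\tau n$ entries differ. By \eqref{eq:group} and Jensen's inequality,
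\[
\frac23-\frac14\le e^{8\eps^2\tau^2n^2}\sqrt\beta .
\]
For $\beta\le1/100$ this implies $8\eps^2\tau^2n^2\ge\ell/4$.
\end{proof}

\subsection{Dependence on the Range}

\begin{lemma}\label{lem:lbrange}
$n=\Omega\bigl(\sqrt{d^2\log\kappa+d\log R}/\eps\bigr)$.
\end{lemma}
\begin{proof}
Suppose the class contains $N\ge4$ Gaussians at pairwise distance greater than $2\alpha$. Let $E_1,\dots,E_N$ be the disjoint balls of radius $\alpha$ around them, and fix any dataset $X^0$. Any two datasets differ in at most $n$ entries, so \eqref{eq:group} gives $\frac49\le e^{\eps^2n^2}\Pr[M(X^0)\in E_j]$ for every $j$. Summing over $j$ yields $n=\Omega(\sqrt{\log N}/\eps)$.

For the term in $R$ we may assume $R\ge4$, by Lemma~\ref{lem:lbdim}. The ball of radius $R$ contains at least $R^d$ points at pairwise distance at least $1$. Use them as means, with covariance $\id$. By Fact~\ref{fact:tv}, these Gaussians are more than $2\alpha_0$ apart if $\alpha_0$ is small.

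For the term in $\kappa$ we may likewise assume $\kappa\ge(2d)^8$. Let $q=\lfloor(\kappa^{1/4}-1)/d\rfloor$, so that $q+1\ge\kappa^{1/8}$. For each $\lceil d/2\rceil\times\lfloor d/2\rfloor$ matrix $B$ with entries in $\{0,\dots,q\}$, put
\[
U_B=\begin{pmatrix}\id&0\\B&\id\end{pmatrix},\qquad\Sigma_B=\kappa^{1/2}U_BU_B^\top .
\]
Both $U_B$ and $U_B^{-1}=U_{-B}$ have norm at most $1+qd\le\kappa^{1/4}$, so $\id\preceq\Sigma_B\preceq\kappa\id$. The matrix $\Sigma_B^{-1/2}\Sigma_{B'}\Sigma_B^{-1/2}$ is orthogonally similar to $U_{B'-B}U_{B'-B}^\top$, whose lower left block is $B'-B$. For $B\ne B'$ it is therefore at Frobenius distance at least $1$ from $\id$. By Fact~\ref{fact:tv}, the Gaussians $\cN(0,\Sigma_B)$ form a packing with $\log N=\Omega(d^2\log\kappa)$.
\end{proof}

\begin{remark}[One dimension]\label{rem:one}
For $d=1$, Theorems~\ref{thm:main} and~\ref{thm:lower} hold with $d^2\log\kappa$ replaced by $\log\log(e\kappa)$, in line with~\cite{KV18}. For the upper bound, replace Step~1 of Algorithm~\ref{alg:main} by Lemma~\ref{lem:locate}, applied to the logarithms of the squared differences. Each of these is $\log\sigma^2\in[0,\log\kappa]$ plus a random variable with a fixed law, so we learn $\sigma^2$ within a constant factor. For the lower bound, use the packing with variances $2^j$, $0\le j\le\log_2\kappa$. The other steps are unchanged, apart from the value of $C_0$.
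\end{remark}

\end{document}
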